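\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bfm}{\mathbf{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Step functions with few turns and fibers of the moment map]{Step functions with few turns\\ and the fibers of the sparse moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a bounded density on $[0,1]$ that changes direction at most $r$ times shares any $n$ of its moments with a step function having at most $\min\{n-1,\lfloor (n+r)/2\rfloor\}$ breakpoints. The step function obeys the same upper and lower bounds and also changes direction at most $r$ times. The count is optimal for all $n$ and $r$, and its two extreme cases contain the two bounds of Rosen, Scholten and Vinzant. Once $k\geq n-1$ breakpoints are allowed, the solutions form a contractible set. We then answer a question of those authors: the fibers of their moment map are all connected if and only if $n\leq k+1$ or $n\geq 2k+1$. The results apply to the inference of population histories from allele frequency spectra.
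\end{abstract}

\maketitle

Let $A\subset\N$ be a set of $n\geq1$ exponents and put $v_A(x)=(x^a)_{a\in A}$. A measure $\nu$ on $[0,1]$ has moment vector $m_A(\nu)=\int v_A\,d\nu$, written $m_A(f)$ when $d\nu=f\,dx$. Let $M(A)$ be the closure of the set of moment vectors of nonnegative measures. Let $M_k(A)$ be the closure of the set of those of nonnegative step functions with at most $k$ breakpoints. Rosen, Scholten and Vinzant \cite{RSV} proved that $M_k(A)=M(A)$ exactly when $k\geq n-1$, halving a bound from \cite{BRS}. For monotone densities they found the threshold $\lfloor n/2\rfloor$, again up to closure.

In this paper we find the threshold for every intermediate shape, and we study the set of all solutions. A function $f$ has \emph{at most $r$ turns} if, for any points $x_0<\dots<x_l$, the nonzero differences $f(x_{i+1})-f(x_i)$ change sign at most $r$ times. Monotone functions have no turns, unimodal functions have at most one, and $r=\infty$ is no restriction. Set
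\[
\kappa(n,r)=\min\left\{n-1,\ \left\lfloor\frac{n+r}{2}\right\rfloor\right\}.
\]

\begin{mainthm}\label{main:turns}
Let $0\leq\alpha\leq\beta<\infty$, and let $f:[0,1]\to[\alpha,\beta]$ be measurable with at most $r$ turns. There is a step function $g:[0,1]\to[\alpha,\beta]$ with at most $r$ turns and at most $\kappa(n,r)$ breakpoints such that $m_A(g)=m_A(f)$. For $k<\kappa(n,r)$, some strictly positive step function with at most $r$ turns has its moment vector outside $M_k(A)$.
\end{mainthm}

This combines Theorems~\ref{thm:upper} and~\ref{thm:lower}. The cases $r=\infty$ and $r=0$ imply Main Theorems~1 and~2 of \cite{RSV}. The proof uses a flow that flattens a step function without changing its moments. The same flow upgrades existence to contractibility, with no extra breakpoints (see Proposition~\ref{prop:retract}).

\begin{mainthm}\label{main:contract}
Let $k\geq n-1$, let $0\leq\alpha\leq\beta<\infty$, and let $K\subseteq\R^A$ be closed, convex and semialgebraic, for instance a point. Suppose some measurable $f:[0,1]\to[\alpha,\beta]$ has $m_A(f)\in K$. Then the step functions $g:[0,1]\to[\alpha,\beta]$ with at most $k$ breakpoints and $m_A(g)\in K$ form a nonempty contractible subset of $L^1[0,1]$.
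\end{mainthm}

In \cite{RSV}, step functions of mass one and their limits are parametrized by the polytope
\[
P_k=\Bigl\{(\bs,\bw)\in\R^k\times\R^{k+1}: 0\leq s_1\leq\dots\leq s_k\leq1,\ w_i\geq0,\ \textstyle\sum_i w_i=1\Bigr\}.
\]
With $s_0=0$ and $s_{k+1}=1$, a point $z=(\bs,\bw)$ gives the measure $\nu_z$ that spreads mass $w_i$ uniformly on $[s_{i-1},s_i]$, as an atom if $s_{i-1}=s_i$. Put $\mu_A(z)=m_A(\nu_z)$. It is asked in \cite[Section~5]{RSV} whether every fiber of $\mu_A$ is connected. Our last main theorem decides this for all $A$ and $k$. Adding $0$ to $A$ does not change the fibers, so we may assume $0\in A$.

\begin{mainthm}\label{main:fibers}
For $0\in A$ and $k\geq0$, the following are equivalent:
\begin{enumerate}
\item every nonempty fiber of $\mu_A:P_k\to\R^A$ is connected;
\item every nonempty fiber of $\mu_A:P_k\to\R^A$ is contractible;
\item $n\leq k+1$ or $n\geq 2k+1$.
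\end{enumerate}
\end{mainthm}

Parts of this picture are classical. For $r\geq n-2$, the existence statement in Main Theorem~\ref{main:turns} follows from Markov's theory of bounded densities, and for $r=0$ it is a form of Gaussian quadrature; see \cite{KS,KN}. Moment problems with a restricted number of modes go back to Johnson and Rogers \cite{JR} and Mallows \cite{Mal}. We have not found the count $\kappa(n,r)$ in the literature for $0<r<n-2$. Our flow is modelled on Markov's canonical representations, in which one node is prescribed and the others move. Uniqueness for $n\geq2k+1$ is due to Bhaskar and Song \cite{BS} in the setting of population histories, and we use their method of counting signs. The nearest analogue of Main Theorem~\ref{main:contract} known to us is the contractibility of Vandermonde varieties, due to Arnold, Givental and Kostov (see \cite{Kos}), which concerns atomic measures with fixed positive weights.

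Section~\ref{sec:turns} constructs the flow and proves Main Theorem~\ref{main:turns}. Section~\ref{sec:contract} treats contractible fibers and Section~\ref{sec:disconnect} treats disconnected ones. Section~\ref{sec:coal} translates the results to population genetics, and Section~\ref{sec:questions} records what remains open.

\section{Moments of step functions with few turns}\label{sec:turns}

In this section the exponents may be any nonnegative real numbers. A finite signed measure on an interval \emph{has at most $N$ blocks} if the interval can be partitioned into at most $N$ intervals, single points allowed, on each of which the measure is nonnegative or nonpositive. We use the following standard form of Descartes' rule.

\begin{lem}\label{lem:descartes}
Let $B$ be a set of $N$ exponents and let $\eta$ be a signed measure on $[0,1]$ with at most $N$ blocks. Assume that $0\in B$ or $\eta(\{0\})=0$. If $m_B(\eta)=0$, then $\eta=0$.
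\end{lem}

\begin{proof}
Suppose $\eta\neq0$. Let $E_1<\dots<E_d$ be the blocks on which $\eta$ is nonzero, and let $b_1<\dots<b_d$ be the $d$ smallest elements of $B$. The generalized Vandermonde determinant $\det(x_l^{b_i})$ is positive for $0<x_1<\dots<x_d$, and also for $x_1=0$ if $b_1=0$. Integrating over $E_1\times\dots\times E_d$ shows that the matrix $\bigl(\int_{E_l}x^{b_i}\,d|\eta|\bigr)_{i,l}$ is nonsingular. But $m_B(\eta)=0$ says that a signed sum of its columns vanishes.
\end{proof}

A \emph{cell} is an open interval $E\subseteq(0,1)$ or a point $x\in(0,1]$. Its \emph{vector} is $\int_Ev_B\,dx$ or $v_B(x)$, respectively. Applying Lemma~\ref{lem:descartes} to combinations of the corresponding measures gives the following.

\begin{cor}\label{cor:cells}
If $|B|=N$, the vectors of at most $N$ disjoint cells are linearly independent. The vectors of $N+1$ disjoint cells satisfy one linear relation up to scale. Its coefficients are nonzero and alternate in sign from left to right.
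\end{cor}

Fix $\alpha$, $\beta$ and $r$. For $0=s_0\leq s_1\leq\dots\leq s_{j+1}=1$ and $\by\in\R^{j+1}$, let $f_{\bs,\by}$ be the step function with value $y_i$ on $I_i=(s_{i-1},s_i)$. We take step functions to be left continuous, and continuous at $0$. Let $Q_j$ be the set of pairs $(\bs,\by)$ such that $\by\in[\alpha,\beta]^{j+1}$ and the nonzero differences $y_{i+1}-y_i$ change sign at most $r$ times. It is compact and semialgebraic. Its image $S_j^r\subset L^1[0,1]$ is the set of step functions with values in $[\alpha,\beta]$, at most $j$ breakpoints and at most $r$ turns. In particular $S_j^r$ is compact.

\begin{thm}\label{thm:upper}
If $f:[0,1]\to[\alpha,\beta]$ is measurable with at most $r$ turns, then $m_A(f)=m_A(g)$ for some $g\in S^r_{\kappa(n,r)}$.
\end{thm}

The proof depends on a way of flattening step functions that have too many breakpoints. For $\sigma\in\{\pm1\}^j$, consider the open set
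\[
\Omega_\sigma=\{(\bs,\by)\in\R^{2j+1}: 0<s_1<\dots<s_j<1,\ \ \sigma_i(y_{i+1}-y_i)>0\text{ for all }i\}.
\]
A \emph{run} is a maximal string of consecutive indices on which $\sigma$ is constant. Let $L$ be the set of first indices of the runs. If $\sigma$ has $\rho$ sign changes, then $|L|=\rho+1$. On $\Omega_\sigma$, the local extrema of the sequence $\by$ are the $y_i$ with $i\in L\cup\{j+1\}$.

\begin{prop}\label{prop:flow}
Let $j>\kappa(n,r)$ and let $\sigma\in\{\pm1\}^j$ have $\rho\leq r$ sign changes. Then $N=2j-\rho-1$ is at least $n$. Fix a set $B\supseteq A$ of $N$ exponents. There is a smooth vector field $V$ on $\Omega_\sigma$ along whose trajectories
\begin{enumerate}
\item[(a)] $m_B(f_{\bs,\by})$ and the breakpoints $s_i$ with $i\in L$ are constant;
\item[(b)] $\max_i y_i$ strictly decreases and $\min_i y_i$ strictly increases;
\item[(c)] $|y_{i+1}-y_i|$ decreases for every $i\in L$, and does so at unit speed for $i=1$.
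\end{enumerate}
\end{prop}

\begin{proof}
If $j\geq n$, then $N\geq j\geq n$ because $\rho\leq j-1$. Otherwise $j>\lfloor(n+r)/2\rfloor$, so $2j\geq n+r+1$ and again $N\geq n$.

Set $\dot s_i=0$ for $i\in L$. The $B$-moments are then stationary exactly when
\begin{equation}\label{eq:kernel}
\sum_{i=1}^{j+1}\dot y_i\int_{I_i}v_B\,dx+\sum_{i\notin L}(y_i-y_{i+1})\,\dot s_i\,v_B(s_i)=0.
\end{equation}
This is a relation among the vectors of $(j+1)+(j-\rho-1)=N+1$ disjoint cells. By Corollary~\ref{cor:cells}, its solutions form a line, and the coefficients of a nonzero solution alternate in sign. The line varies smoothly, since the system has constant rank.

For $i\in L$, the cells $I_i$ and $I_{i+1}$ are consecutive, so $\dot y_i$ and $\dot y_{i+1}$ have opposite signs. We may therefore define $V$ by the normalization $\sigma_1(\dot y_2-\dot y_1)=-1$, and then $\dot y_1$ has sign $\sigma_1$. If the run starting at $i\in L$ has length $q$, the cells following $I_i$ are
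\[
I_{i+1},\ s_{i+1},\ I_{i+2},\ \dots,\ s_{i+q-1},\ I_{i+q}.
\]
There are $2q-1$ of them, so $\dot y_i$ and $\dot y_{i+q}$ have opposite signs. By induction, $\dot y_i$ has sign $\sigma_i$ for every $i\in L$, and $\dot y_{j+1}$ has sign $-\sigma_j$. Thus each local minimum of $\by$ rises and each local maximum falls, which is (b). For $i\in L$ the sign of $\dot y_{i+1}$ is $-\sigma_i$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $\kappa=\kappa(n,r)$. First let $f\in S^r_l$ for some $l$. By compactness, there is a shortest closed interval containing the values of some $g\in S^r_l$ with $m_A(g)=m_A(f)$. If this $g$ had $j>\kappa$ breakpoints, following $V$ for a short time would give such a function with values in a shorter interval. Hence $g\in S^r_\kappa$.

In general, $f$ is an $L^1$-limit of functions $f_l\in S_l^r$, each constant on the $l$ equal subintervals of $[0,1]$. For $r=\infty$, take the averages of $f$ on these intervals. For finite $r$, take its values at their right endpoints; these converge because $f$ has total variation at most $(r+1)(\beta-\alpha)$. Choose $g_l\in S^r_\kappa$ with $m_A(g_l)=m_A(f_l)$ and pass to a convergent subsequence.
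\end{proof}

For the lower bound we work with the polytope $P_k$. The map $z\mapsto\nu_z$ is weakly continuous, and the points giving step functions are dense. So, as observed in \cite{RSV},
\begin{equation}\label{eq:image}
\mu_A(P_k)=M_k(A)\cap\{m_0=1\}\qquad\text{when }0\in A.
\end{equation}
Let $\Gamma_z$ be the polygonal arc from $(0,0)$ to $(1,1)$ through the $k$ vertices $(s_i,w_1+\dots+w_i)$. It is the graph of the distribution function of $\nu_z$ with its jumps filled in, so $\Gamma_z$ and $\nu_z$ determine each other. A \emph{corner} of $\nu_z$ is a point at which this arc changes direction.

\begin{lem}\label{lem:simplex}
Every corner of $\nu_z$ is among the $k$ vertices. If there are $j$ corners, then $\{z'\in P_k:\nu_{z'}=\nu_z\}$ is homeomorphic to a simplex of dimension $k-j$.
\end{lem}

\begin{proof}
A point $z'$ has $\Gamma_{z'}=\Gamma_z$ exactly when its vertices form a multiset of $k$ points of $\Gamma_z$ containing all corners. Deleting one copy of each corner leaves an arbitrary multiset of $k-j$ points on an arc. These multisets form a simplex.
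\end{proof}

As in \cite{RSV}, the \emph{index} of a finitely supported nonnegative measure $\omega$ on $(0,1]$ counts each atom in $(0,1)$ twice and an atom at $1$ once.

\begin{lem}\label{lem:count}
Let $z\in P_k$, $z'\in P_{k'}$ and $\eta=\nu_z-\nu_{z'}$.
\begin{enumerate}
\item[(a)] The measure $\eta$ has at most $k+k'+1$ blocks.
\item[(b)] Let $0<b<1$. Suppose that the restriction of $\nu_{z'}$ to $[b,1]$ is a measure on $(b,1]$ of index $e$, and that $d$ of the numbers $s_1,\dots,s_k,s'_1,\dots,s'_{k'}$ are less than $b$. Then $\eta$ has at most $d+e+2$ blocks.
\end{enumerate}
\end{lem}

\begin{proof}
Between consecutive distinct points of the list in (b), $\eta$ has constant density. An atom in $(0,1)$ requires a repeated entry of the list, and an atom at $0$ or $1$ requires an entry equal to that endpoint. Counting open intervals and atoms gives (a). It also gives at most $d+1$ blocks on $[0,b)$. On $[b,1]$, the measure $\eta$ is nonnegative away from the atoms of $\nu_{z'}$, so it has at most $e+1$ blocks there.
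\end{proof}

\begin{thm}\label{thm:lower}
If $k<\kappa(n,r)$, there is a strictly positive step function $f$ with at most $r$ turns and $m_A(f)\notin M_k(A)$.
\end{thm}

\begin{proof}
Let $a_0=\min A$. The substitution $u=x^{a_0+1}$ preserves the numbers of breakpoints and turns. Up to a common positive factor, it changes the $a$th moment into the moment of exponent $(a-a_0)/(a_0+1)$. So we may assume $0\in A$. We may also assume $n\geq2$ and $r\leq n-2$, since $\kappa(n,r)=\kappa(n,n-2)$ for larger $r$. Then $\kappa=\kappa(n,r)=\lfloor(n+r)/2\rfloor\geq r+1$, and it is enough to treat $k=\kappa-1$.

Let $\omega$ be a measure on $(0,1]$ of index $r$. Let $\varphi$ be a decreasing step function on $[0,\infty)$ with exactly $\kappa-r$ breakpoints, the last at $1$, and with $\varphi=0$ after $1$. Scale them so that $c=\int\varphi$ and the mass of $\omega$ sum to one. For small $\epsilon>0$, the measure
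\[
\lambda_\epsilon=\epsilon^{-1}\varphi(x/\epsilon)\,dx+\omega
\]
has exactly $\kappa$ corners and comes from a point of $P_\kappa$. We claim that $m_A(\lambda_\epsilon)\notin M_{\kappa-1}(A)$ for small $\epsilon$.

If not, then by \eqref{eq:image} there are points $z_\epsilon\in P_{\kappa-1}$ with $\mu_A(z_\epsilon)=m_A(\lambda_\epsilon)$ along a sequence $\epsilon\to0$, and we may assume $z_\epsilon\to z$. Then $\nu_z$ has the same moments as $c\delta_0+\omega$. Their difference is nonnegative away from $0$ and the atoms of $\omega$, so it has at most $r+2\leq n$ blocks. By Lemma~\ref{lem:descartes}, $\nu_z=c\delta_0+\omega$. This measure has $r$ corners with positive first coordinate. Hence, for small $\epsilon$, at most $\kappa-1-r$ of the $s$-coordinates of $z_\epsilon$ are less than $\epsilon$.

Also $\lambda_\epsilon$ has $\kappa-r-1$ breakpoints less than $\epsilon$. By Lemma~\ref{lem:count}(b) with $b=\epsilon$, the measure $\nu_{z_\epsilon}-\lambda_\epsilon$ has at most
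\[
2(\kappa-r-1)+r+2=2\kappa-r\leq n
\]
blocks, so it vanishes. This is impossible because $\nu_{z_\epsilon}$ has at most $\kappa-1$ corners, and the claim follows.

Finally, replace the atoms of $\lambda_\epsilon$ by narrow boxes and add a small positive constant. The result is a strictly positive step function with $r$ turns. Its moments remain outside the closed set $M_{\kappa-1}(A)$.
\end{proof}

\section{Contractible fibers}\label{sec:contract}

From now on $A\subset\N$. We need two results from topology.
\begin{enumerate}
\item[(T1)] A compact semialgebraic set can be triangulated so that a given closed semialgebraic subset is a subcomplex \cite[Theorem~9.2.1]{BCR}. The subset is therefore a strong deformation retract of an open neighborhood.
\item[(T2)] A continuous surjection between compact polyhedra whose fibers are homeomorphic to simplices is a homotopy equivalence. This is a special case of \cite[Theorem~1.2]{Lac}.
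\end{enumerate}

Fix $\alpha$, $\beta$, $r$ and a closed semialgebraic set $K\subseteq\R^A$, and put
\[
X_j=\{f\in S_j^r: m_A(f)\in K\}.
\]
By Lemma~\ref{lem:descartes}, the moments of orders $0,\dots,2j$ are injective on the compact set $X_j$. They identify $(X_j,X_{j-1})$ with a pair of compact semialgebraic sets, so (T1) applies to this pair.

\begin{prop}\label{prop:retract}
If $j>\kappa(n,r)$, then $X_{j-1}$ is a strong deformation retract of $X_j$.
\end{prop}

\begin{proof}
Let $\Omega$ be the disjoint union of the sets $\Omega_\sigma$ for $\sigma\in\{\pm1\}^j$ with at most $r$ sign changes. Proposition~\ref{prop:flow} gives a vector field $V$ on $\Omega$. Let $Y$ be the set of points of $\Omega\cap Q_j$ whose moments lie in $K$. It is closed in $\Omega$, and by (a) and (b) forward trajectories do not leave it. The map $(\bs,\by)\mapsto f_{\bs,\by}$ is a quotient map on the compact set $Q_j$ and is one-to-one over functions with exactly $j$ breakpoints. It therefore identifies $Y$ with the open subset $X_j\setminus X_{j-1}$ of $X_j$.

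Choose an open neighborhood $U$ of $X_{j-1}$ in $X_j$ as in (T1). Then $C=X_j\setminus U$ is a compact subset of $Y$. Let $C^-\supseteq C$ be the set of points of $Y$ whose forward trajectory meets $C$. The main step is to show that the closure of $C^-$ in $Q_j$ lies in $Y$. In other words, no breakpoint is lost when the flow is run backward.

Let $\xi=(\bs,\by)$ be a limit of points $\xi_l\in C^-$, and let $\xi_l'\in C$ lie on the forward trajectory of $\xi_l$. After passing to a subsequence, all these points lie in one $\Omega_\sigma$ and $\xi_l'\to\xi'\in C$. Use the notation $L$, $\rho$, $N$, $B$ for this $\sigma$. Let $g$ and $f$ be the step functions of $\xi$ and $\xi'$. By (a), $m_B(g)=m_B(f)$, and $\xi$ and $\xi'$ have the same $s_i$ for $i\in L$.

These common points cut $(0,1)$ into open intervals. On the first, $f$ and $g$ are constant. On the interval $(s_i,s_{i+q})$ belonging to a run of length $q$, the function $f$ has exactly $q-1$ breakpoints and $g$ has at most $q-1$. Thus $g-f$ has at most
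\[
1+\sum_{\text{runs}}(2q-1)=2j-\rho=N+1
\]
constant pieces. If $g$ had fewer than $q-1$ breakpoints in one of these intervals, there would be at most $N$ pieces. Lemma~\ref{lem:descartes} would then give $g=f$, a contradiction. Hence $0<s_1<\dots<s_j<1$, and $y_{i+1}\neq y_i$ for $i\notin L$. For $i\in L$, property (c) shows that $|y_{i+1}-y_i|$ is at least as large at $\xi$ as at $\xi'$, so it too is nonzero. Therefore $\xi\in Y$, as claimed.

We can now choose a smooth, compactly supported function $\chi:\Omega\to[0,1]$ equal to $1$ on $C^-$. The flow $\psi_t$ of $\chi V$ exists for all time. For $t\geq0$ it moves points forward along trajectories of $V$, so it maps $Y$ into $Y$. It is the identity outside a compact subset of $Y$. Hence it extends to a homotopy of $X_j$ that fixes $X_{j-1}$.

Let $T>\beta-\alpha$, and suppose $\psi_T(\xi)\in C$ for some $\xi\in Y$. Then $\psi_t(\xi)\in C^-$ for $0\leq t\leq T$, so $\chi=1$ along this path. By (c), $|y_2-y_1|$ drops by $T$, which is impossible. Thus $\psi_T(X_j)\subseteq U$. Following $\psi$ by the deformation of $U$ onto $X_{j-1}$ completes the proof.
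\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:contract}]
Take $r=\infty$. By Theorem~\ref{thm:upper}, $X_k$ contains some function $g_0$. By Proposition~\ref{prop:retract}, the inclusion $X_k\subseteq X_{2k}$ is a homotopy equivalence. Since $K$ is convex, $(1-t)g+tg_0$ lies in $X_{2k}$ for all $g\in X_k$ and $t\in[0,1]$. So the inclusion is also null-homotopic, and $X_k$ is contractible.
\end{proof}

Fibers in $P_k$ may contain measures with atoms. We reach them by approximation, which is where it helps to allow sets $K$ other than points.

\begin{thm}\label{thm:polytope}
Let $0\in A$ and $k\geq n-1$. If $K$ is closed, convex and semialgebraic and meets $M(A)\cap\{m_0=1\}$, then $F=\mu_A^{-1}(K)\subseteq P_k$ is nonempty and contractible.
\end{thm}

\begin{proof}
The set $F$ is nonempty by \eqref{eq:image} and the equality $M_k(A)=M(A)$. Let $K_\epsilon$ be the set of points of $\{m_0=1\}$ within distance $\epsilon$ of $K$, a closed convex semialgebraic set. Put $F_\epsilon=\mu_A^{-1}(K_\epsilon)$. By (T1) and compactness, $F$ is a retract of $F_\epsilon$ for some $\epsilon>0$. It suffices to show that the inclusion $F\subseteq F_\epsilon$ is null-homotopic.

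Let $z_0\in P_k$ have $s_i=i/(k+1)$ and $w_i=1/(k+1)$. For small $t_0>0$, the homotopy $(1-t)z+tz_0$, $0\leq t\leq t_0$, keeps $F$ inside $F_\epsilon$. It moves $F$ into
\[
G=\{z\in F_\epsilon: w_i\leq\beta(s_i-s_{i-1})\text{ for all }i\},\qquad\text{where }\beta=(k+1)/t_0.
\]
Sending $z$ to the density of $\nu_z$ maps $G$ continuously onto the set of step functions with values in $[0,\beta]$, at most $k$ breakpoints and moments in $K_\epsilon$. That set is contractible by Main Theorem~\ref{main:contract}. The fibers of the map are the simplices of Lemma~\ref{lem:simplex}. By (T1) and (T2), $G$ is contractible.
\end{proof}

\section{Disconnected fibers}\label{sec:disconnect}

We now treat the range between surjectivity and uniqueness.

\begin{thm}\label{thm:disconnect}
Let $0\in A$ and $k+2\leq n\leq2k$. Some fiber of $\mu_A:P_k\to\R^A$ contains an isolated point and at least one other point. Moreover, for all $\bfm$ in a nonempty open subset of $\{m_0=1\}$, two different components of $\mu_A^{-1}(\bfm)$ contain strictly positive step functions.
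\end{thm}

We use the classical existence of principal representations \cite[Chapter~II, \S3]{KS}. Let $W$ be a space of continuous functions on $[b,1]$ of dimension $d\geq1$ whose nonzero elements have at most $d-1$ zeros. Then there is a nonnegative measure $\omega$ on $(b,1]$ of index $d$ with $\int p\,d\omega=\int_b^1p\,dx$ for all $p\in W$.

\begin{proof}
The hypothesis forces $k\geq2$. Choose $B\subset\N$ with $B\supseteq A$ and $|B|=2k$, and fix $0<t_1<\dots<t_k<1$. For $b\in(t_k,1]$, the points $t_i$ cut $(0,b)$ into open intervals $E_1,\dots,E_{k+1}$. Their vectors $u_i=\int_{E_i}v_B\,dx$ are independent by Corollary~\ref{cor:cells}. So the polynomials supported on $B$ with integral zero on every $E_i$ form a space $W_b$ of dimension $k-1$, which varies continuously with $b$.

Let $b<1$. A nonzero $p\in W_b$ has at most $2k-1$ positive zeros, and it has one in each $E_i$. It therefore has at most $k-2$ zeros in $[b,1]$. Let $\omega$ be a measure on $(b,1]$ of index $k-1$ that agrees with Lebesgue measure on $[b,1]$ on the space $W_b$. Then there are real numbers $h_i$ with
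\begin{equation}\label{eq:h}
m_B(\omega)-\int_b^1v_B\,dx=\sum_{i=1}^{k+1}h_iu_i.
\end{equation}

We check that $h_i\to0$ as $b\to1$. At $b=1$, the $k+2\leq2k$ vectors $u_1,\dots,u_{k+1},v_B(1)$ are independent, so some $p\in W_1$ has $p(1)>0$. Choose $p_b\in W_b$ converging to $p$. From $\int p_b\,d\omega=\int_b^1p_b\,dx$ we see that the mass of $\omega$ tends to zero. Hence so does the left side of \eqref{eq:h}. The $u_i$ converge to independent vectors, so $h_i\to0$.

Fix $b$ with $|h_i|<1/2$ for all $i$, and put $y=1-h_{k+1}$. Let $g$ equal $y+h_i$ on $E_i$ and $1$ on $(b,1]$, and let
\[
\lambda=y\,\mathbf 1_{[0,b]}\,dx+\omega.
\]
The function $g$ is strictly positive and has no breakpoint at $b$. By \eqref{eq:h}, $m_B(g)=m_B(\lambda)$. Divide both by their common mass, and call the resulting $A$-moment vector $\bfm^*$. The measure $\lambda$ has exactly $k$ corners, so $\lambda=\nu_{z^*}$ for a unique $z^*\in P_k$, and this point has $s_1=b<s_2$. The function $g$ has all $k$ breakpoints $t_1,\dots,t_k$, since otherwise Lemmas~\ref{lem:count}(a) and~\ref{lem:descartes} would give $g\,dx=\lambda$. It gives a point of $\mu_A^{-1}(\bfm^*)$ with $s_2=t_2<b$.

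Now let $z\in\mu_A^{-1}(\bfm^*)$ have $s_2\geq b$. Lemma~\ref{lem:count}(b), with $d\leq1$ and $e=k-1$, shows that $\nu_z-\lambda$ has at most $k+2\leq n$ blocks. Thus $\nu_z=\lambda$ and $z=z^*$. So $z^*$ is isolated in its fiber, and the fiber misses the hyperplane $H=\{s_2=b\}$.

For the last statement, call $z\in P_k$ \emph{regular} if $\nu_z$ is a strictly positive step function with exactly $k$ breakpoints. Regular points are dense in $P_k$. At such a point, the partial derivatives of $(\bs,\by)\mapsto m_A(f_{\bs,\by})$ are nonzero multiples of the vectors of $2k+1\geq n$ disjoint cells. They span $\R^A$, so $\mu_A$ is open there as a map to $\{m_0=1\}$.

The point given by $g$ is regular, and $\mu_A(H\cap P_k)$ is compact. Hence $\bfm^*$ has an open neighborhood $O$ over which every fiber misses $H$ and contains a regular point with $s_2<b$. The regular points with $s_2>b$ and moments in $O$ form an open set. It is nonempty because it contains all regular points close to $z^*$. Its image is the required open set.
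\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:fibers}]
Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{thm:disconnect}. If $n\leq k+1$, then (2) holds by Theorem~\ref{thm:polytope}. If $n\geq2k+1$, Lemmas~\ref{lem:count}(a) and~\ref{lem:descartes} show that all points of a fiber give the same measure. The fiber is then a simplex by Lemma~\ref{lem:simplex}.
\end{proof}

\begin{example}\label{ex:small}
Take $A=\{0,1,2,3\}$ and $k=2$. The measures
\[
\bigl(45\cdot\mathbf 1_{[0,1/4]}+61\cdot\mathbf 1_{(1/4,1/2]}+25\cdot\mathbf 1_{(1/2,1]}\bigr)\,dx
\qquad\text{and}\qquad
48\cdot\mathbf 1_{[0,3/4]}\,dx+3\,\delta_1
\]
both have moment vector $(39,\,33/2,\,39/4,\,435/64)$. After division by $39$ they give two points of one fiber. The second is the only point of that fiber with $s_2\geq3/4$.
\end{example}

\begin{remark}\label{rem:L1}
The disconnection does not come from the parametrization. By Lemma~\ref{lem:simplex}, the two compact parts of a fiber on either side of $H$ give disjoint, weakly compact sets of measures. So for $\bfm$ in the open set of Theorem~\ref{thm:disconnect}, the strictly positive step functions with at most $k$ breakpoints and moments $\bfm$ form a disconnected subset of $L^1[0,1]$.

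It follows that Main Theorem~\ref{main:contract} does not extend to all finite $r$. For $n=4$ and $r=1$ we have $\kappa=2$, and a function with two breakpoints has at most one turn. Thus $X_2$ can be disconnected, and then every $X_k$ with $k\geq2$ is disconnected by Proposition~\ref{prop:retract}.
\end{remark}

\section{Consequences for population histories}\label{sec:coal}

Consider a sample of $n+1$ genomes from a population whose size at time $t$ before the present is $\mathrm p(t)$, bounded away from $0$ and $\infty$. The expected allele frequency spectrum is an invertible linear image of the coalescence vector $\mathbf c(\mathrm p)\in\R^n$ \cite{PK}. By \cite[Section~3]{RSV}, $\mathbf c(\mathrm p)=m_A(f)$, where
\[
A=\left\{\tbinom i2-1:2\leq i\leq n+1\right\},\qquad f(u)=\mathrm p\bigl(R^{-1}(-\ln u)\bigr),\qquad R(t)=\int_0^t\frac{dx}{\mathrm p(x)}.
\]
This monotone change of time preserves the values and the numbers of turns and breakpoints. It is a bijection from piecewise constant histories to strictly positive step functions, and we use it to give histories the $L^1$ topology. Main Theorems~\ref{main:turns} and~\ref{main:contract} and Remark~\ref{rem:L1} now read as follows.

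\begin{cor}\label{cor:coal}
Let $0<\alpha\leq\beta<\infty$.
\begin{enumerate}
\item A history with sizes in $[\alpha,\beta]$ and at most $r$ turns has the same expected spectrum as a piecewise constant history with sizes in $[\alpha,\beta]$, at most $r$ turns and at most $\kappa(n,r)$ changes. No smaller number works for all $\alpha$ and $\beta$.
\item For $k\geq n-1$, the histories with at most $k$ changes, sizes in $[\alpha,\beta]$ and a given expected spectrum form an empty or contractible set.
\item For $k+2\leq n\leq2k$, there is a nonempty open set of expected spectra for which the histories with at most $k$ changes form a disconnected set.
\end{enumerate}
\end{cor}

For example, a history that declines and then recovers has $r=1$. It needs at most $\lfloor(n+1)/2\rfloor$ changes, about half the general bound.

\begin{remark}
Let $k\geq n-1$, and consider histories with at most $k$ changes and sizes in $[\alpha,\beta]$. Taking $K$ to be a segment in Main Theorem~\ref{main:contract}, any two of them are joined by a path whose spectra stay on the segment between theirs. So every convex loss function of the expected spectrum has path-connected sublevel sets. A similar absence of spurious valleys is known for wide neural networks \cite{VBB}.
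\end{remark}

\section{Discussion and open questions}\label{sec:questions}

Main Theorem~\ref{main:turns} bears on the problem, raised in \cite{RSV}, of choosing a plausible history from a fiber. Any bound on the ratio of largest to smallest size, or on the number of turns, that can be met by some history can be met with $\kappa(n,r)$ changes.

For $k+2\leq n\leq2k$ we have shown that fibers can be disconnected, but we have not described them further.

\begin{question}
In this range, how many components can a fiber of $\mu_A$ have, and which homotopy types occur?
\end{question}

For $(n-1)/2\leq k<n-1$, Main Theorem~\ref{main:turns} says that $M_k(A)$ contains the moments of all bounded densities with at most $2k+1-n$ turns, and that this number cannot be raised. This is only a sufficient condition for membership. The question from \cite{RSV} of testing membership in $M_k(A)$ efficiently for $k<n-1$ is not settled here.

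\end{document}
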